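\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[The long-range scattering matrix]{A short proof that the long-range
scattering matrix is a Fourier integral operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Nakamura, the scattering matrix of a Schr\"odinger-type
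operator with a long-range perturbation is a Fourier integral operator whose
phase generates the modified classical scattering map. We derive this theorem
from the limiting absorption principle and one WKB solution in momentum space,
valid for all times. The proof also sharpens the estimate of the amplitude.
\end{abstract}

\maketitle

\section{Introduction}

We study the scattering matrix of
\[
H=H_0+V,\qquad H_0=p_0(D_x),\quad V=V^W(x,D_x),
\]
on $L^2(\re^d)$, where $p_0$ and $V$ are real and smooth and $V^W$ is the Weyl
quantization. We write $p=p_0+V$ and $v=\pa_\xi p_0$, and fix $m>0$,
$\mu\in(0,1)$ and a compact interval $I$. The hypotheses are those of
Nakamura \cite{N}.

\begin{ass}
$|\pa_\xi^\alpha p_0|\le C_\alpha\jap{\xi}^{m-|\alpha|}$ for all $\alpha$, and
$|p_0|\ge c\jap{\xi}^m-C$ with $c>0$.
\end{ass}

\begin{ass}
$|\pa_x^\alpha\pa_\xi^\beta V|\le
C_{\alpha\beta}\jap{x}^{-\mu-|\alpha|}\jap{\xi}^m$ for all $\alpha,\beta$.
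\end{ass}

\begin{ass}
$|p(x,\xi)|\ge c\jap{\xi}^m$ for $|\xi|\ge C$ and all $x$, with $c>0$.
\end{ass}

\begin{ass}
$v\ne0$ on $p_0^{-1}(I)$.
\end{ass}

Then $H$ is self-adjoint on $H^m(\re^d)$. Choose a bounded open interval
$I'\supset I$ whose closure contains no critical value of $p_0$, and put
\[
\Omega=p_0^{-1}(I'),\qquad \Lambda=I'\setminus\sigma_{\mathrm p}(H).
\]
The only result of scattering theory that we quote is the limiting absorption
principle given by Mourre theory (\cite{M}, \cite[Chapter~7]{ABG}; see
\cite[\S2]{N2017} for this setting).
\begin{itemize}
\item[(LAP)] $H$ has finitely many eigenvalues in $I'$, and the operators
$\jap{x}^{-1}(H-\lambda\mp i\varepsilon)^{-1}\jap{x}^{-1}$ converge in norm as
$\varepsilon\downarrow0$, locally uniformly in $\lambda\in\Lambda$.
\end{itemize}

The wave operators are defined with time-independent modifiers \cite{IK1},
\[
J_\pm f(x)=(2\pi)^{-d/2}\int e^{i\psi_\pm(x,\xi)}b_\pm(x,\xi)\hat f(\xi)\,d\xi .
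\]
For a small neighborhood $\Omega'$ of $\overline\Omega$ and a large $L$, let
\[
\Gamma_\pm(\gamma)=\{(x,\xi)\mid \xi\in\Omega',\ |x|\ge L,\
\pm\cos(x,v(\xi))\ge\gamma\}.
\]
We allow any $J_\pm$ such that, for some $-1<\gamma_1<\gamma_2<1$:
\begin{itemize}
\item[(J1)] On $\Gamma_\pm(\gamma_1)$ the phase $\psi_\pm$ is real,
$p(x,\pa_x\psi_\pm)=p_0(\xi)$, and
\[
|\pa_x^\alpha\pa_\xi^\beta(\psi_\pm-x\cdot\xi)|\le
C_{\alpha\beta}\jap{x}^{1-\mu-|\alpha|}.
\]
\item[(J2)] On $\re^d\times\Omega'$ we have
$|\pa_x^\alpha\pa_\xi^\beta b_\pm|\le C_{\alpha\beta}\jap{x}^{-|\alpha|}$, with
$b_\pm=0$ outside $\Gamma_\pm(\gamma_1)$, and $b_\pm\to1$ uniformly as
$|x|\to\infty$ in $\Gamma_\pm(\gamma_2)$.
\end{itemize}
This includes the modifiers of \cite{N}, for $I'$ close to $I$. We prove the
existence of such modifiers in Lemma~\ref{lem-eikonal}. We shall also see that
the limits
\[
W_\pm f=\lim_{t\to\pm\infty}e^{itH}J_\pm e^{-itH_0}f,
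\qquad \hat f\in C_0^\infty(\Omega),
\]
exist and extend to isometries on $\operatorname{Ran}E_{I'}(H_0)$. They
intertwine $H_0$ and $H$, so $S=W_+^*W_-$ commutes with $H_0$.

Let $\Sigma_\lambda=p_0^{-1}(\{\lambda\})$, with the measure $m_\lambda$ for
which $d\xi=dm_\lambda\,d\lambda$, and let
$T(\lambda)f=\hat f|_{\Sigma_\lambda}$. The scattering matrix $S(\lambda)$ acts
on $L^2(\Sigma_\lambda,m_\lambda)$ and is defined for almost every $\lambda$ by
$T(\lambda)Sf=S(\lambda)T(\lambda)f$. We use its weakly continuous version,
which is defined for every $\lambda\in\Lambda$ (Lemma~\ref{lem-energy}). In a
chart where $m_\lambda=D(\eta)\,d\eta$, a function $u$ on $\Sigma_\lambda$ is
represented by $D^{1/2}u\in L^2(d\eta)$, that is, as a half-density. If $d=1$,
then $\Sigma_\lambda$ is finite and there is nothing to prove, so we assume
$d\ge2$.

The phases $\psi_\pm$ generate the classical wave maps
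$w_\pm:(x,\pa_x\psi_\pm)\mapsto(\pa_\xi\psi_\pm,\xi)$. They are canonical and
$p=p_0\circ w_\pm$. Hence a Hamilton trajectory of $p$ that lies in the domain
of $w_\pm$ for large $\pm t$ satisfies there
\begin{equation}\label{eq-data}
w_\pm(x(t),\xi(t))=(x_\pm+tv(\xi_\pm),\xi_\pm)
\end{equation}
with constants $x_\pm,\xi_\pm$. The classical scattering map
$w_+\circ w_-^{-1}$ sends $(x_-,\xi_-)$ to $(x_+,\xi_+)$. It preserves $p_0$ and
commutes with the free flow, so it acts on $T^*\Sigma_\lambda$, where
$T_\xi^*\Sigma_\lambda=\re^d/\re v(\xi)$.

As usual, $a\in S^\nu_{1,0}$ means
$|\pa_y^\alpha\pa_\eta^\beta a(y,\eta)|\le C_{\alpha\beta}\jap{y}^{\nu-|\alpha|}$.

\begin{thm}\label{thm-main}
Let $\lambda\in I\setminus\sigma_{\mathrm p}(H)$, and let $O$ be a relatively
compact open subset of a coordinate patch of $\Sigma_\lambda$. There are a real
$\psi\in S^1_{1,0}$ and $a\in S^0_{1,0}$ on $T^*O$ such that, for
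$\varphi\in C_0^\infty(O)$ and $\eta\in O$,
\begin{equation}\label{eq-main}
S(\lambda)\varphi(\eta)=(2\pi)^{-(d-1)}\iint e^{-i\psi(y,\eta)+iy\cdot\zeta}\,
\tilde\Theta(y,\eta)\,a(y,\eta)\,\varphi(\zeta)\,d\zeta\,dy,
\end{equation}
where $\tilde\Theta=|\det\pa_y\pa_\eta\psi|^{1/2}$ and
\[
\psi-y\cdot\eta\in S^{1-\mu}_{1,0},\qquad a-1\in S^{-1-\mu}_{1,0}.
\]
For large $|y|$, the classical scattering map on $T^*\Sigma_\lambda$ is
$(y,\pa_y\psi)\mapsto(\pa_\eta\psi,\eta)$. The kernel of $S(\lambda)$ is smooth
off the diagonal of $\Sigma_\lambda\times\Sigma_\lambda$.
\end{thm}

\begin{rem}
This is Theorem~1.1 of \cite{N}, with $S^{-1-\mu}_{1,0}$ in place of
$S^{-1}_{1,0}$.
\end{rem}

\begin{rem}
The half-density convention is implicit in \cite{N}, where the final
computation treats $m_\lambda$ as the Lebesgue measure of the chart. For scalar
functions our proof gives \eqref{eq-main} with
$a-(D(\pa_y\psi)/D(\eta))^{1/2}\in S^{-1-\mu}_{1,0}$.
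\end{rem}

For Schr\"odinger operators, smoothness off the diagonal goes back to Isozaki
and Kitada \cite{IK2}, and Yafaev \cite{Y} described the singularity on the
diagonal for $\mu>1/2$. Nakamura \cite{N} reached all $\mu\in(0,1)$ by extending
his short-range argument \cite{N2016}. He estimates the derivatives of the
classical flow by several inductions, constructs $J_\pm$ to infinite order, and
inserts them in a stationary formula for $S(\lambda)$. One term of that formula
is smoothing by the microlocal resolvent estimates of \cite{N2017}. The other is
a product of Fourier integral operators, which is computed with a Hessian
identity and then restricted to $\Sigma_\lambda$.

We instead apply $S(\lambda)$ to a localized plane wave $e^{-iy\cdot\eta}$.
Extend the chart to coordinates $(p_0,\kappa)$ in momentum space. The free wave
$e^{-i(tp_0+y\cdot\kappa)}$ sits at $x=\pa_\xi(tp_0+y\cdot\kappa)$, and
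$|x|\ge c(|t|+|y|)$ because $(p_0,\kappa)$ are coordinates. For large $|y|$ the
wave is therefore only slightly deflected, and one WKB solution in the variable
$\xi$ follows it from $t=-\infty$ to $t=+\infty$ without caustics. Its final
phase is $\psi$, and $\tilde\Theta$ is the Jacobian factor in its transport
equation. The error is small at each energy by (LAP), and it is smooth because
the same construction applies to $S(\lambda)^*$. Thus we need no stationary
formula, microlocal resolvent estimate, calculus of Fourier integral operators
or asymptotic completeness. The classical estimates reduce, by a change of the
time variable, to the short-time Hamilton--Jacobi problem.

Several ingredients are borrowed. The interaction picture, the bound on its
Hamiltonian and the construction of $\psi_\pm$ as limits come from \cite{N}; see
also \cite{DG}. Lemma~\ref{lem-approx} is the iteration of Buslaev and Matveev
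\cite{BM}. Lemma~\ref{lem-compare} passes to the time-dependent modifiers of
H\"ormander \cite{H1}, a comparison that is known for Schr\"odinger operators
(see \cite{IK1,DG,HT}). Ito and Nakamura \cite{IN} used the impact parameter as
a large parameter in a time-dependent Egorov argument on scattering manifolds.
Ingremeau \cite{I} computed a semiclassical scattering matrix, for compactly
supported potentials, through its action on Gaussian states.

Section~\ref{sec-cl} solves the Hamilton--Jacobi equation,
Section~\ref{sec-mod} treats the modifiers, and Section~\ref{sec-qm} constructs
the WKB solution and proves Theorem~\ref{thm-main}. We use the methods of
stationary and non-stationary phase as in \cite[\S7.7]{H2}.

\section{Preparation: classical mechanics}\label{sec-cl}

Throughout, $r=|y|$ is large and $\rho=r+|t|$. For a function of $(t,y,\xi)$ or
of $(t,\xi)$, with $\xi$ in a bounded set, we write $F=\cO(\tau)$ if
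\[
|\pa_y^\alpha\pa_\xi^\beta F|\le C_{\alpha\beta}\,r^{-|\alpha|}\,\tau
\quad\text{for all }\alpha,\beta,
\]
uniformly in $t$. By the chain rule,
\begin{equation}\label{eq-chain}
X=\cO(\tau),\ \ \jap{X}\ge c\tau\quad\Longrightarrow\quad
(\pa_x^\alpha\pa_\xi^\beta V)(X,\xi)=\cO(\tau^{-\mu-|\alpha|}).
\end{equation}

\subsection{Approximate solutions to the Hamilton--Jacobi equation}

A real smooth function $\phi(t,\xi)$, defined for $t\in\re$ and $\xi$ near
$\overline\Omega$, is called \emph{admissible} if $\phi(0,\xi)=0$ and, for some
$\varepsilon>0$,
\begin{equation}\label{eq-adm}
\phi-tp_0=\cO(\jap{t}^{1-\mu}),\qquad
p(\pa_\xi\phi,\xi)-\pa_t\phi=\cO(\jap{t}^{-1-\varepsilon}).
\end{equation}
The first bound implies $\jap{\pa_\xi\phi}\ge c\jap{t}$, since $v\ne0$.

\begin{lem}\label{lem-approx}
An admissible function exists.
\end{lem}

\begin{proof}
Put $\phi_0=tp_0$ and $\phi_{k+1}=\int_0^tp(\pa_\xi\phi_k(s,\xi),\xi)\,ds$. By
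\eqref{eq-chain} and induction, every $\phi_k$ satisfies the first bound in
\eqref{eq-adm}. Let
$\delta_k=p(\pa_\xi\phi_k,\xi)-\pa_t\phi_k=\pa_t(\phi_{k+1}-\phi_k)$. Then
$\delta_0=\cO(\jap{t}^{-\mu})$ and
\[
\delta_{k+1}=V(\pa_\xi\phi_{k+1},\xi)-V(\pa_\xi\phi_k,\xi)
=\cO(\jap{t}^{-1-\mu})\cdot\int_0^t\pa_\xi\delta_k\,ds .
\]
Fix an irrational $\nu\in(0,\mu]$. Inductively,
$\delta_k=\cO(\jap{t}^{-(k+1)\nu})$ as long as $k\nu<1$. For the largest such
$k$, the function $\phi_k$ is admissible.
\end{proof}

\subsection{Exact solutions in the interaction picture}

Let $\phi$ be admissible, let $\cT\subset[-\infty,\infty]$ be a closed interval,
and let $t_0\in\cT$, possibly infinite. Let $\Gamma$ be a set of points
$(y,\xi)$, $y\in\re^n\setminus0$, which is conic in $y$ and has compact section
$\{|y|=1\}$. Let $\kappa(\xi)\in\re^n$ be smooth, with $\phi$ and $\kappa$
defined near the $\xi$-projection of $\Gamma$.

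\begin{lem}\label{lem-HJ}
Suppose that
\begin{equation}\label{eq-trans}
|\pa_\xi(tp_0+y\cdot\kappa)|\ge c\rho
\quad\text{for }(y,\xi)\in\Gamma,\ t\in\cT\cap\re .
\end{equation}
Then, for large $r$ in a conic neighborhood of $\Gamma$, there are a real
function $\Psi(t,y,\xi)$ and diffeomorphisms $\Xi_t=\Xi_t(y,\cdot)$, continuous
in $t\in\cT$ with values in $C^\infty$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $\Phi=\phi+\Psi$ solves $\pa_t\Phi=p(\pa_\xi\Phi,\xi)$, with
$\Psi(t_0)=y\cdot\kappa$ and $\Psi-y\cdot\kappa=\cO(r^{1-\mu})$. In particular
$\Phi=\cO(\rho)$ and $|\pa_\xi\Phi|\ge c'\rho$.
\item $\Xi_t$ is the flow of $B=-(\pa_xV)(\pa_\xi\Phi,\xi)$ with
$\Xi_{t_0}=\mathrm{id}$, and $\Xi_t^{\pm1}-\mathrm{id}=\cO(r^{-\mu})$.
\item Along $\xi=\Xi_t(\zeta)$ we have $\pa_y\Psi=\kappa(\zeta)$, and
$(\pa_\xi\Phi,\xi)$ is a Hamilton trajectory of $p$. If $\pm\infty\in\cT$, its
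energy is $p_0(\Xi_{\pm\infty}(\zeta))$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation for $\Psi$ is
\begin{equation}\label{eq-q}
\pa_t\Psi=q(t,\pa_\xi\Psi,\xi),\qquad
q(t,Y,\xi)=p(Y+\pa_\xi\phi,\xi)-\pa_t\phi .
\end{equation}
By \eqref{eq-adm},
$q=V(Y+\pa_\xi\phi,\xi)-V(\pa_\xi\phi,\xi)+\cO(\jap{t}^{-1-\varepsilon})$, and
the last term does not depend on $Y$.

Regard $r$ as a parameter and write $y=r\omega$, $Y=rZ$. Let $(\omega,\xi)$
range over a small fixed neighborhood of $\Gamma\cap\{|y|=1\}$, and $Z$ over a
small fixed neighborhood of $\pa_\xi(\omega\cdot\kappa)$. There
$|Y+\pa_\xi\phi|\ge c\rho/2$ for large $r$, by \eqref{eq-trans} and
\eqref{eq-adm}. By \eqref{eq-chain}, both terms containing $V$ are
$O(\jap{t}^{-\mu})$ with all their derivatives in $(Z,\xi)$. If $|t|\ge Cr$ with
$C$ large, their difference
$\int_0^1Y\cdot(\pa_xV)(sY+\pa_\xi\phi,\xi)\,ds$ is $O(r|t|^{-1-\mu})$ in the
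same sense. Hence
\[
\bigl|\pa_{Z,\xi}^\alpha\bigl(r^{-1}q(t,rZ,\xi)\bigr)\bigr|\le C_\alpha\ell(t),
\qquad \ell(t)=\rho^{-1}\jap{t}^{-\mu}+r^{-1}\jap{t}^{-1-\varepsilon}.
\]
Since $\int(r+|t|)^{-1}|t|^{-\mu}dt=Cr^{-\mu}$, we have
$\int_\re\ell\,dt=O(r^{-\mu})$.

Now take $\int_{t_0}^t\ell$ as the time variable. Then \eqref{eq-q} becomes a
Hamilton--Jacobi equation for $\Psi/r$ on an interval of length $O(r^{-\mu})$,
whose Hamiltonian is bounded in $C^\infty_{Z,\xi}$ uniformly in time and in $r$.
So the method of characteristics applies. For large $r$ the solution of
\[
\dot Y=\pa_\xi q,\qquad\dot\xi=-\pa_Yq,\qquad\dot\Psi=q-Y\cdot\pa_Yq
\]
with data $(\pa_\zeta(y\cdot\kappa(\zeta)),\zeta,y\cdot\kappa(\zeta))$ at $t_0$
exists and is continuous on all of $\cT$. Moreover $(Y/r,\xi,\Psi/r)$ stays
within $O(r^{-\mu})$ of its initial value in $C^\infty_{\omega,\zeta}$. Thus
$\Xi_t:\zeta\mapsto\xi(t)$ is invertible, and $\Psi$, as a function of
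$(t,y,\xi)$, solves \eqref{eq-q} with $\pa_\xi\Psi=Y$. This proves (i) and (ii).

Differentiating the equation in (i) in $y$ and in $\xi$ gives
\[
(\pa_t+B\cdot\pa_\xi)\pa_y\Psi=0,\qquad
(\pa_t+B\cdot\pa_\xi)\pa_\xi\Phi=(\pa_\xi p)(\pa_\xi\Phi,\xi).
\]
Since $V(\pa_\xi\Phi,\xi)\to0$ as $|t|\to\infty$, (iii) follows.
\end{proof}

\section{Time-independent modifiers}\label{sec-mod}

\begin{lem}\label{lem-eikonal}
For any $-1<\gamma_1<\gamma_2<1$ there are modifiers satisfying {\rm(J1)} and
{\rm(J2)}.
\end{lem}

\begin{proof}
Take $\phi$ from Lemma~\ref{lem-approx}. We apply Lemma~\ref{lem-HJ} with $y=x$,
$\kappa(\xi)=\xi$, $t_0=0$ and $\cT=\pm[0,\infty]$, on the cone where
$\xi\in\overline{\Omega'}$ and $\pm\cos(x,v)\ge\gamma_1$. Condition
\eqref{eq-trans} holds because $|x+tv|^2\ge(1-|\gamma_1|)(|x|^2+|tv|^2)$ there.

Put $\psi_\pm=\Psi(\pm\infty)$. The estimate in (J1) is part of
Lemma~\ref{lem-HJ}(i). If $\xi=\Xi_{\pm\infty}(\zeta)$, then
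$\pa_x\psi_\pm(x,\xi)=\zeta$ by (iii). The corresponding trajectory starts at
$(x,\zeta)$, so $p(x,\zeta)=p_0(\xi)$. This proves (J1). For $b_\pm$ take a
product of cutoff functions of $|x|$ and of $\cos(x,v(\xi))$.
\end{proof}

We now fix arbitrary modifiers satisfying (J1) and (J2), and replace them by a
Fourier multiplier.

\begin{lem}\label{lem-compare}
There is an admissible $\phi$ with the following properties as $t\to\pm\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $\|J_\pm e^{-itH_0}f-e^{-i\phi(t,D_x)}f\|\to0$ if
$\hat f\in C_0^\infty(\Omega)$.
\item If $(x(t)-\pa_\xi\phi(t,\xi(t)),\xi(t))$ converges in $\re^d\times\Omega$
along a Hamilton trajectory of $p$, then its limit is the point
$(x_\pm,\xi_\pm)$ of \eqref{eq-data}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F=x\cdot\xi+tp_0(\zeta)-\psi_\pm(x,\zeta)$. Put $x=tX$, with $\pm t$ large
and $|X-v(\zeta)|\le\delta$, where $\delta$ is so small that
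$(x,\zeta)\in\Gamma_\pm(\gamma_2)$. By (J1),
\[
F/t=X\cdot(\xi-\zeta)+p_0(\zeta)+O(|t|^{-\mu})\quad\text{in }C^\infty .
\]
Without the error term, the only critical point in $(X,\zeta)$ is
$(v(\xi),\xi)$, and the Hessian there has signature $0$ and determinant
$(-1)^d$. So for $\xi$ near $\overline\Omega$ the function $F$ has exactly one
critical point. Its critical value $\phi(t,\xi)$ is $tp_0(\xi)+\cO(|t|^{1-\mu})$.
At the critical point $\xi=\pa_x\psi_\pm$, and therefore
\[
\pa_\xi\phi=x,\qquad\pa_t\phi=p_0(\zeta)=p(x,\xi).
\]
Cutting off $\phi-tp_0$ for bounded $t$ makes $\phi$ admissible.

(i) Insert $\chi(x/t-v(\zeta))$ in the integral defining
$J_\pm e^{-itH_0}f(x)$, where $\chi\in C_0^\infty(\{|X|<\delta\})$ equals $1$
near $0$. On the support of $1-\chi$ we have $|\pa_\zeta F|\ge c(|x|+|t|)$, so
the error is $O((|x|+|t|)^{-\infty})$. The Fourier transform of what remains is
\[
\Bigl(\frac{|t|}{2\pi}\Bigr)^d\iint e^{-iF}\chi(X-v(\zeta))\,b_\pm(tX,\zeta)
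\hat f(\zeta)\,d\zeta\,dX .
\]
For $\xi\notin\Omega$ this is $O((|t|\jap{\xi})^{-\infty})$, by integration by
parts in $X$. For $\xi\in\Omega$ it is $e^{-i\phi(t,\xi)}\hat f(\xi)+o(1)$
uniformly, by the leading term of stationary phase and (J2).

(ii) The hypothesis gives $x(t)/t-v(\xi(t))\to0$, so \eqref{eq-data} applies.
The map
\[
G_t(X,\zeta)=\bigl((\pa_x\psi_\pm)(tX,\zeta),\
t^{-1}(\pa_\zeta\psi_\pm)(tX,\zeta)-v(\zeta)\bigr)
\]
equals $(\zeta,X-v(\zeta))+O(|t|^{-\mu})$ in $C^\infty$. Hence
$G_t^{-1}(\xi,Z)=(v(\xi)+Z,\xi)+O(|t|^{-\mu})$ in $C^1$ for small $Z$. The
critical point of $F$ is $G_t^{-1}(\xi,0)$, with first component
$\pa_\xi\phi/t$. On the other hand, \eqref{eq-data} says that
$(x(t)/t,\xi_\pm)=G_t^{-1}(\xi(t),x_\pm/t)$. Thus $\xi(t)\to\xi_\pm$, and
subtraction gives $x(t)-\pa_\xi\phi(t,\xi(t))=x_\pm+O(|t|^{-\mu})$.
\end{proof}

\section{Wave operators and scattering matrix}\label{sec-qm}

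From now on $\phi$ is the function of Lemma~\ref{lem-compare}, and we identify
functions with their Fourier transforms. Thus $H_0$ is multiplication by
$p_0(\xi)$, and $\cH_1=\jap{x}^{-1}L^2$ is the Sobolev space $H^1(\re^d_\xi)$.

\subsection{The WKB solution}

We first recall the usual expansion of a pseudodifferential operator on an
oscillating function.

\begin{lem}\label{lem-V}
Let $\Phi=\cO(\rho)$ be real, with $|\pa_\xi\Phi|\ge c\rho$, on a fixed
neighborhood of a compact set $K$. Let $A=\cO(1)$ be supported in $K$. There are
differential operators $P_j$ in $\xi$, independent of $A$ and with coefficients
$\cO(\rho^{-\mu-j})$, such that
\[
\Bigl\|V(e^{-i\Phi}A)-e^{-i\Phi}\sum_{j<N}P_jA\Bigr\|_{\cH_1}
\le C_N\rho^{1-\mu-N}\quad\text{for all }N.
\]
With $B=-(\pa_xV)(\pa_\xi\Phi,\xi)$, we have $P_0=V(\pa_\xi\Phi,\xi)$ and
$iP_1=B\cdot\pa_\xi+\frac12\operatorname{div}_\xi B$.
\end{lem}

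\begin{proof}
Extend $\Phi$ to $\re^d$ by a cutoff. We have
\[
V(e^{-i\Phi}A)(\xi)=(2\pi)^{-d}\iint e^{ix\cdot(\zeta-\xi)-i\Phi(\zeta)}
V\bigl(x,\tfrac{\xi+\zeta}2\bigr)A(\zeta)\,d\zeta\,dx .
\]
For large $|\xi|$, the $x$-gradient of the phase has size at least $|\xi|/2$.
Outside an annulus $\rho/C\le|x|\le C\rho$, its $\zeta$-gradient has size at
least $c'(\rho+|x|)$. So, up to $O(\rho^{-\infty})$ in $\cH_1$, we may cut off
$\xi$ to a ball and replace $V$ by $\tilde V=\chi(x/\rho)V$, where
$\chi\in C_0^\infty(\re^d\setminus0)$ equals $1$ for $1/C\le|x|\le C$.

Following Kuranishi, write $\Phi(\zeta)-\Phi(\xi)=M\cdot(\zeta-\xi)$ with
$M(\xi,\zeta)=\int_0^1(\pa_\xi\Phi)(s\xi+(1-s)\zeta)\,ds$, and substitute
$x=M+\rho X$. The integral becomes
\[
e^{-i\Phi(\xi)}\Bigl(\frac\rho{2\pi}\Bigr)^d\iint e^{i\rho X\cdot(\zeta-\xi)}\,
\tilde V\bigl(M+\rho X,\tfrac{\xi+\zeta}2\bigr)A(\zeta)\,d\zeta\,dX .
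\]
The amplitude is supported in a fixed compact set and is $O(\rho^{-\mu})$ in
$C^\infty$. Stationary phase in $(X,\zeta-\xi)$ gives the terms
\[
P_jA(\xi)=\sum_{|\alpha|=j}\frac{(i\pa_\zeta)^\alpha}{\alpha!}
\Bigl[(\pa_x^\alpha V)\bigl(M,\tfrac{\xi+\zeta}2\bigr)A(\zeta)\Bigr]_{\zeta=\xi},
\]
with remainder $O(\rho^{-\mu-N})$ in $C^1$. The factor $e^{-i\Phi}$ costs one
power of $\rho$ in $\cH_1$. The bounds on the coefficients follow from
\eqref{eq-chain}. The formula for $P_1$ follows from the symmetry of
$(\pa_xV)(M,\frac{\xi+\zeta}2)$ in $\xi$ and $\zeta$.
\end{proof}

Let $(p_0,\kappa)$ be coordinates on an open set $U\subset\Omega$, with
$\kappa(\xi)\in\re^{d-1}$. Let $g\in C_0^\infty(U)$, and let $K\subset U$ be a
compact neighborhood of $\supp g$. Since the Jacobian matrix of $(p_0,\kappa)$
is invertible, \eqref{eq-trans} holds for $\xi\in K$ and \emph{all} $(t,y)$. We
apply Lemma~\ref{lem-HJ} with $\cT=[-\infty,\infty]$ and $t_0=-\infty$, and put
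\[
\psi=\Psi(+\infty),\qquad
\cU_tg=(g\circ\Xi_t^{-1})\,|\det\pa_\xi\Xi_t^{-1}|^{1/2}.
\]
For $h\in L^1(\re;\cH_1)$ we write $\|h\|_*$ for its norm and set
$\cD h=\int_\re e^{itH}h(t)\,dt$.

\begin{lem}\label{lem-WKB}
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item There are $g_k(y,\xi)$ supported in $K$, with $g_0=\cU_{+\infty}g$ and
$g_k=\cO(r^{-k-\mu})$ for $k\ge1$, such that for every $N$ and large $r$
\[
W_+\Bigl(e^{-i\psi}\sum_{k\le N}g_k\Bigr)-W_-\bigl(e^{-iy\cdot\kappa}g\bigr)
=\cD h,\qquad\|h\|_*\le C_Nr^{-N}.
\]
The same holds with $W_+$ and $W_-$ exchanged, if $+\infty$ and $-\infty$ are
exchanged in the construction.
\item For $f\in C_0^\infty(\Omega)$, the limits $W_\pm f$ exist, have norm
$\|f\|$, and lie in the range of $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Hamilton--Jacobi equation, Lemma~\ref{lem-V} gives the expansion
\[
e^{i\Phi}(\pa_t+iH)e^{-i\Phi}\sim\cL+i\sum_{j\ge2}P_j,\qquad
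\cL=\pa_t+B\cdot\pa_\xi+\tfrac12\operatorname{div}_\xi B .
\]
By Liouville's formula, $\cL=\cU_t\,\pa_t\,\cU_t^{-1}$. By
Lemma~\ref{lem-HJ}(ii), $\cU_t^{\pm1}$ preserve the bounds $\cO(\cdot)$. We solve
the transport equations by
\[
A_0=\cU_tg,\qquad
A_k=-i\,\cU_t\int_{-\infty}^t\cU_s^{-1}\sum_{j=2}^{k+1}(P_jA_{k+1-j})(s)\,ds
\quad(k\ge1).
\]
Inductively, the integrand is $\cO(r^{1-k}(r+|s|)^{-2-\mu})$. Hence
$A_k=\cO(r^{-k-\mu})$ for $k\ge1$, and every $A_k$ has a limit $g_k$ as
$t\to+\infty$. All $A_k$ are supported in $\Xi_t(\supp g)\subset K$.

Put $u=e^{-i\Phi}\sum_{k\le N}A_k$ and $h=(\pa_t+iH)u$. Apply Lemma~\ref{lem-V}
to $r^kA_k$ with $N+2-k$ terms. The explicit terms cancel, and we are left with
\[
\|h(t)\|_{\cH_1}\le C\sum_{k\le N}r^{-k}\rho^{-1-\mu-(N-k)}
\le C'r^{-N}\rho^{-1-\mu}.
\]
So $\|h\|_*\le C_Nr^{-N}$. Since $\pa_t(e^{itH}u)=e^{itH}h$, the limits of
$e^{itH}u(t)$ at $\pm\infty$ exist and differ by $\cD h$. As $t\to\pm\infty$, the
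function $e^{i\phi}u=e^{-i\Psi}\sum_{k\le N}A_k$ tends in $L^2$ to
\[
u_+=e^{-i\psi}\sum_{k\le N}g_k,\qquad u_-=e^{-iy\cdot\kappa}g,
\]
respectively. By Lemma~\ref{lem-compare}(i), $W_\pm u_\pm$ exist and equal
$\lim_{t\to\pm\infty}e^{itH}u(t)$. This proves (i). The construction from
$t_0=+\infty$ is identical.

(ii) Let $\theta(t)$ be smooth, equal to $1$ near $-\infty$ and to $0$ near
$+\infty$. Integrating $\pa_t(\theta e^{itH}u)$ gives
$W_-u_-=-\cD(\theta h+\theta'u)$. How large $r$ must be depends on $g$ only
through its support. So every $f\in C_0^\infty(U)$ is of the form $u_-$: fix one
large $y_0$ and take $g=e^{iy_0\cdot\kappa}f$, $y=y_0$. A partition of unity
extends this to $C_0^\infty(\Omega)$, and $W_+$ is treated in the same way. The
equality of norms follows from Lemma~\ref{lem-compare}(i).
\end{proof}

\subsection{Restriction to an energy surface}

\begin{lem}\label{lem-energy}
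There is a unique version of $S(\lambda)$, $\lambda\in\Lambda$, for which
$\jap{T(\lambda)f_1,S(\lambda)T(\lambda)f_2}$ is continuous in $\lambda$ for all
$f_1,f_2\in C_0^\infty(\Omega)$. If $f_\pm\in C_0^\infty(\Omega)$ and
$W_+f_+-W_-f_-=\cD h$, then for every $\lambda\in\Lambda$
\[
\|S(\lambda)T(\lambda)f_--T(\lambda)f_+\|
+\|S(\lambda)^*T(\lambda)f_+-T(\lambda)f_-\|\le C_\lambda\|h\|_* .
\]
\end{lem}

\begin{proof}
By (LAP) and Stone's formula, the spectral measure of $H$ has on $\Lambda$ a
continuous density $E'(\lambda)\in\mathcal B(\cH_1,\cH_1^*)$. The function
$\tilde h(\lambda)=\int e^{it\lambda}h(t)\,dt$ is continuous in $\cH_1$ and
bounded by $\|h\|_*$. For Borel sets $\Delta\Subset\Lambda$, Fubini's theorem
gives
\begin{equation}\label{eq-density}
\jap{\cD h_1,E_\Delta(H)\cD h_2}
=\int_\Delta\jap{\tilde h_1(\lambda),E'(\lambda)\tilde h_2(\lambda)}\,d\lambda .
\end{equation}
By Lemma~\ref{lem-WKB}(ii), this applies to
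$\jap{W_+f_1,E_\Delta(H)W_-f_2}=\jap{f_1,E_\Delta(H_0)Sf_2}$. So
$\jap{T(\lambda)f_1,S(\lambda)T(\lambda)f_2}$ agrees almost everywhere with a
continuous function. That function is sesquilinear in $(f_1,f_2)$. It is bounded
by $\|T(\lambda)f_1\|\,\|T(\lambda)f_2\|$ almost everywhere, hence everywhere.
As $T(\lambda)C_0^\infty(\Omega)$ is dense, it defines the required version.

Next, $f_+-Sf_-=W_+^*\cD h$. By \eqref{eq-density}, for $\Delta$ in a fixed
compact subset of $\Lambda$,
\[
\int_\Delta\|T(\lambda)f_+-S(\lambda)T(\lambda)f_-\|^2d\lambda
\le\|E_\Delta(H)\cD h\|^2\le C|\Delta|\,\|h\|_*^2 .
\]
This bounds the first term for almost every $\lambda$. Pairing with
$T(\lambda)f$, $f\in C_0^\infty(\Omega)$, and using continuity, we obtain the
bound for every $\lambda$. For the second term use $S^*f_+-f_-=W_-^*\cD h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Fix $\lambda\in\Lambda$ and a chart $\eta=\kappa(\xi)$ on
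$O_1\subset\Sigma_\lambda$, with $O\Subset O_1$. Extend $\kappa$ to be constant
along the integral curves of $v$. Then $(p_0,\kappa)$ are coordinates on an open
set $U\subset\Omega$ with $U\cap\Sigma_\lambda=O_1$. Take a real
$\chi\in C_0^\infty(O_1)$ equal to $1$ near $\overline O$, and
$g\in C_0^\infty(U)$ whose restriction to $\Sigma_\lambda$ is represented by
$\chi$. We apply Lemma~\ref{lem-WKB} to $g$, and write $\psi(y,\eta)$ for the
restriction of $\psi$ to $\Sigma_\lambda$.

\smallskip
\emph{Step 1: the phase and the amplitude.}
By Lemma~\ref{lem-HJ}(i), $\psi-y\cdot\eta=\cO(r^{1-\mu})$. Let
$\xi=\Xi_{+\infty}(\zeta)$. By Lemma~\ref{lem-HJ}(iii),
\begin{equation}\label{eq-conserved}
p_0(\zeta)=p_0(\xi),\qquad\kappa(\zeta)=\pa_y\psi(y,\xi).
\end{equation}
Along the corresponding trajectory $x-\pa_\xi\phi=\pa_\xi\Psi$. So
Lemma~\ref{lem-compare}(ii) shows that the classical scattering map sends
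$(\pa_\zeta(y\cdot\kappa(\zeta)),\zeta)$ to $(\pa_\xi\psi,\xi)$. On
$T^*\Sigma_\lambda$ this reads $(y,\pa_y\psi)\mapsto(\pa_\eta\psi,\eta)$, as
claimed.

In the coordinates $(p_0,\kappa)$, \eqref{eq-conserved} says that
$\Xi_{+\infty}^{-1}$ is the map $(\lambda,\eta)\mapsto(\lambda,\pa_y\psi)$. Its
Jacobian is $\det\pa_y\pa_\eta\psi$. Since $\cU_{+\infty}$ is the pull-back of
half-densities by this map, $g_0|_{\Sigma_\lambda}$ is represented by
$\tilde\Theta\,\chi(\pa_y\psi)$.

Extend $\psi$ to all $y$ by multiplying $\psi-y\cdot\eta$ by a cutoff function of
$y/r_0$, with $r_0$ so large that $\tilde\Theta\ge1/2$. Let $b(y,\eta)$ be an
asymptotic sum of the representatives of the $g_k|_{\Sigma_\lambda}$, supported
in $\eta\in K\cap\Sigma_\lambda$. Then
\begin{equation}\label{eq-b}
b-\tilde\Theta\,\chi(\pa_y\psi)\in S^{-1-\mu}_{1,0}.
\end{equation}
Put $e_y(\eta)=e^{-iy\cdot\eta}\chi(\eta)$. Lemmas~\ref{lem-WKB}(i)
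and~\ref{lem-energy} give
\begin{equation}\label{eq-plane}
S(\lambda)e_y=e^{-i\psi(y,\cdot)}b(y,\cdot)+R_y,\qquad
\|R_y\|_{L^2(\Sigma_\lambda)}=O(\jap{y}^{-\infty}).
\end{equation}

\smallskip
\emph{Step 2: the remainder is smooth.}
Let $e'_z=e^{-iz\cdot\eta'}\chi'(\eta')$ be the corresponding functions for any
other chart $\eta'$ and cutoff $\chi'$. The same two lemmas, with $+$ and $-$
exchanged, give
\[
S(\lambda)^*e'_z=e^{-i\psi'(z,\cdot)}b'(z,\cdot)+O_{L^2}(\jap{z}^{-\infty}),
\]
where $\psi'-z\cdot\eta'\in S^{1-\mu}_{1,0}$, and $b'\in S^0_{1,0}$ has compact
support in that chart. Therefore
\[
\jap{e'_z,R_y}=\jap{e^{-i\psi'(z,\cdot)}b'(z,\cdot),e_y}
-\jap{e'_z,e^{-i\psi(y,\cdot)}b(y,\cdot)}+O(\jap{z}^{-\infty}).
\]
Suppose $|z|\ge C\jap{y}$ with $C$ large. In both integrals on the right, the
phase has gradient of size at least $c|z|$, and all its derivatives are
$O(|z|)$. So both are $O(|z|^{-\infty})$. For $|z|\le C\jap{y}$ we use the bound
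in \eqref{eq-plane}. In all cases
\[
\jap{e'_z,R_y}=O\bigl((1+|y|+|z|)^{-\infty}\bigr).
\]
The left side is the Fourier transform of $\chi'R_y$. Hence
$R_y=O(\jap{y}^{-\infty})$ in $C^\infty(\Sigma_\lambda)$.

\smallskip
\emph{Step 3: superposition.}
For $\varphi\in C_0^\infty(O)$, Fourier inversion gives
\begin{equation}\label{eq-inv}
\varphi=\int\tilde\varphi(y)\,e_y\,dy,\qquad
\tilde\varphi(y)=(2\pi)^{-(d-1)}\int e^{iy\cdot\zeta}\varphi(\zeta)\,d\zeta .
\end{equation}
By \eqref{eq-plane}, on all of $\Sigma_\lambda$,
\[
S(\lambda)\varphi(\eta)=\int e^{-i\psi(y,\eta)}b(y,\eta)\tilde\varphi(y)\,dy
+\int Q(\eta,\zeta)\varphi(\zeta)\,d\zeta,
\]
where $Q(\eta,\zeta)=(2\pi)^{-(d-1)}\int R_y(\eta)e^{iy\cdot\zeta}dy$ is smooth
by Step~2. By \eqref{eq-inv} again, the last term equals
$\int b_\infty(y,\eta)\tilde\varphi(y)\,dy$, with
$b_\infty=\int Q(\eta,\zeta)e_y(\zeta)\,d\zeta\in S^{-\infty}$. Thus
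\eqref{eq-main} holds with
\[
a=\tilde\Theta^{-1}\bigl(b+e^{i\psi}b_\infty\bigr).
\]
For $\eta\in O$ and large $|y|$ we have $\chi(\pa_y\psi)=1$, so \eqref{eq-b}
gives $a-1\in S^{-1-\mu}_{1,0}$.

Finally, given $\eta_0\ne\zeta_0$ in $\Sigma_\lambda$, choose $O\ni\zeta_0$ and
$O_1\not\ni\eta_0$. Then $b$ vanishes near $\eta_0$. So near
$(\eta_0,\zeta_0)$ the kernel of $S(\lambda)$ is the smooth function $Q$.
\qed

\end{document}
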